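\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\DeclareMathOperator{\Sing}{Sing}

\title[The Ueno-Campana threefold is not a smooth blow-up]
{A short proof that the Ueno-Campana threefold is not a smooth blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bisi, Cascini and Tasin that
certain resolved quotients of abelian threefolds, among them the Ueno-Campana
threefold, are not blow-ups of smooth threefolds along smooth centres.
\end{abstract}
\maketitle

\section{Introduction}

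For $n\in\{4,6\}$, let $\zeta_n\in\C$ be a primitive $n$-th root of unity.
Multiplication by $\zeta_n$ is an automorphism of the abelian threefold
$$A_n=(\C/\mathbb Z[\zeta_n])^3.$$
The quotient $A_n/\langle\zeta_n\rangle$ has finitely many singular points,
and blowing up each of them once produces a smooth threefold $X_n$.

The variety $X_4$ was introduced by Ueno \cite{Ueno75} and studied by Campana
\cite{Campana11}, and is called the \emph{Ueno-Campana threefold}. Catanese,
Oguiso and Truong \cite{COT14} proved that it is unirational, and
Colliot-Th\'el\`ene \cite{CT15} that it is rational. The rationality of $X_6$
is due to Oguiso and Truong \cite{OT15}. Both threefolds carry automorphisms
of positive entropy, which led Oguiso and Truong to the following problem
(see \cite[Question 5.11]{Oguiso14} and \cite[Question 2]{Truong15}).

\begin{question}\label{question}
Does some sequence of blow-ups with smooth centres lead from $\PP^3$,
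$\PP^2\times\PP^1$ or $(\PP^1)^3$ to one of $X_4$, $X_6$?
\end{question}

The answer is no, by the following result of Bisi, Cascini and Tasin
\cite{BCT16}, of which this note gives a simpler proof.

\begin{theorem}\label{main}
Let $Z=A/G$ be the quotient of a complex abelian threefold by a finite group,
and suppose that $\rho\colon A\to Z$ is \'etale in codimension $2$. Suppose
also that the blow-up $f\colon X\to Z$ of the singular points of $Z$ is
smooth, with an irreducible exceptional divisor $f^{-1}(z)$ over each singular
point $z$.

Then $X$ is not the blow-up of a smooth threefold along a smooth centre.
\end{theorem}

As in \cite{BCT16}, we first show that the exceptional divisor $E$ of such a
blow-up would be contracted by $f$, and then exclude this. In \cite{BCT16} the
first step rests on the cubic intersection forms of $X$, $Z$ and $A$, on rank
computations for their Hessians, on the nefness of pseudo-effective divisors
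on $A$ and on the negativity lemma. The second step uses the
$\mathbb Q$-factoriality of $Z$. We need none of these. If $E$ were not
contracted, then one of its lines or rulings would give an affine line in the
\'etale locus of $\rho$, and hence a rational curve in $A$. If $E$ were
contracted to a point $z$, then the local fundamental group at $z$, which is
finite and non-trivial, would embed in the fundamental group of the centre,
which is torsion-free.

The closest earlier argument is due to Oguiso \cite[Lemma 2.3]{Oguiso24}. He
proved that every non-constant morphism from $\PP^2$ to $X_4$ or $X_6$ has an
exceptional divisor as its image, together with the analogous statement for
all varieties of Ueno type. The idea of lifting a simply connected variety to
$A$ appears there, for a projective space which misses the exceptional locus.
Our point is that it also handles ruled surfaces which meet that locus, and so
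covers blow-ups of curves. The geometry of the exceptional ruled surface was
used, in the study of automorphisms, by Truong \cite{Truong15} and by
Lesieutre \cite{Lesieutre18}, who showed by dynamical methods that $X_6$ is
not an iterated smooth blow-up of $\PP^3$. The use of local fundamental groups
to detect singular points goes back to Mumford \cite{Mumford61} and, for
quotients, to Prill \cite{Prill67}.

\section{Preliminary results}

We work over $\C$. The centre of a blow-up is understood to be non-empty and
of codimension at least two. If a smooth compact threefold is blown up along a
connected smooth centre $C$, then the exceptional divisor is $\PP^2$ when $C$
is a point, and a $\PP^1$-bundle over $C$ when $C$ is a curve. On such a
bundle the real divisors modulo numerical equivalence form a plane, on which
the intersection form has signature $(1,1)$
\cite[Proposition V.2.3]{Hartshorne77}.

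The next lemma is classical (compare
\cite[Propositions V.2.20 and V.2.21]{Hartshorne77}), and is the fact behind
Mori's bend-and-break \cite{Mori79}. We include its short proof.

\begin{lemma}\label{ruled}
Let $S$ be $\PP^2$ (resp.\ a $\PP^1$-bundle over a smooth projective curve
$C$). Let $\varphi\colon S\to Z$ be a morphism to a projective variety with
$\dim\varphi(S)=2$, and let $B\subset Z$ be a finite set.

Then a general line (resp.\ fibre) of $S$ contains at most one point of
$\varphi^{-1}(B)$.
\end{lemma}

\begin{proof}
The set $\varphi^{-1}(B)$ is a finite union of points, which a general line or
fibre avoids, and of curves contracted by $\varphi$. Let $H$ be the pull-back
of an ample divisor on $Z$. Then $H^2>0$, and $H\cdot D=0$ for every
contracted curve $D$. On $\PP^2$ there is no such curve, so let $S$ be a
$\PP^1$-bundle.

Now $H^\perp$ is a line on which the intersection form is negative definite.
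Any two irreducible contracted curves are therefore numerically proportional,
with positive ratio since both have positive degree. So their intersection
number is negative, and they coincide. Thus
\begin{equation}\label{unique}
\text{$\varphi$ contracts at most one irreducible curve.}\tag{$*$}
\end{equation}

Suppose that $D$ is such a curve. It is not a fibre, as $D^2<0$. Let $C'$ be
its normalisation, and consider the $\PP^1$-bundle $S'=S\times_C C'$ over $C'$
with its finite surjective projection $\pi\colon S'\to S$. The components of
$\pi^{-1}(D)$ are curves contracted by $\varphi\circ\pi$, and one of them is
the section defined by $C'\to D\subset S$. By \eqref{unique}, applied to
$\varphi\circ\pi$, there are no others. As every fibre of $S$ is the
isomorphic image of a fibre of $S'$, it contains exactly one point of $D$.
\end{proof}

\section{Proofs}

We keep the notation of Theorem \ref{main}, and we may assume that $G$ acts
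faithfully. By hypothesis, $\rho$ is \'etale over the complement of a finite
set $B\subset Z$. In particular $\Sing Z\subseteq B$.

\begin{lemma}\label{line}
Every morphism $\Aff^1\to Z\setminus B$ is constant.
\end{lemma}

\begin{proof}
The pull-back of $\rho$ is a finite \'etale cover of $\Aff^1$, so it is
trivial. Hence the morphism lifts to $A$. The lift extends to $\PP^1$, and is
constant because an abelian variety contains no rational curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $g\colon X\to Y$ is the blow-up of a smooth threefold along a
smooth centre $C$, with exceptional divisor $E$. The components of $C$ can be
blown up one at a time, so we may take $C$ to be connected.

\smallskip
\emph{Step 1: $E=f^{-1}(z)$ for some $z\in\Sing Z$.}
The fibres over the singular points are irreducible divisors, so otherwise $E$
lies in none of them, and $f(E)$ is a surface. By Lemma \ref{ruled}, there are
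then a curve $\ell\cong\PP^1$ in $E$ and a point $p\in\ell$ such that
$\ell\setminus\{p\}$ misses $f^{-1}(B)$. Thus $f$ maps
$\ell\setminus\{p\}\cong\Aff^1$ injectively to $Z\setminus B$, contradicting
Lemma \ref{line}.

\smallskip
\emph{Step 2: the equality $E=f^{-1}(z)$ is impossible.}
Let $\Gamma\subseteq G$ be the stabiliser of a point $a\in\rho^{-1}(z)$. It is
non-trivial, since $z$ is singular. Choose linear coordinates on $A$ centred
at $a$ in which $\Gamma$ acts by unitary matrices. For small $r>0$, the
quotient by $\Gamma$ of the open ball of radius $r$ is a neighbourhood $U_r$
of $z$ with $U_r\cap B=\{z\}$. As $\rho$ is \'etale on the punctured ball,
$\Gamma$ acts freely there. Hence
$$U_r^*:=U_r\setminus\{z\}\cong(0,r)\times(S^5/\Gamma)$$
has fundamental group $\Gamma$, and the inclusion $U_s^*\subset U_r^*$ is a
homotopy equivalence for $0<s<r$.

Since $f$ is constant on $E$, we have $f=h\circ g$ for a continuous map
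$h\colon Y\to Z$. Moreover $h^{-1}(z)=C$, and $h$ is a homeomorphism over
$U_r^*$. Let $N\subseteq h^{-1}(U_r)$ be an open tubular neighbourhood of $C$.
The compact set $h(Y\setminus N)$ misses $z$, so $h^{-1}(U_s)\subseteq N$ for
some $s<r$. We obtain homomorphisms
$$\Gamma\cong\pi_1(U_s^*)\longrightarrow\pi_1(N\setminus C)
\longrightarrow\pi_1(U_r^*)$$
whose composite is an isomorphism, so the first one is injective.

On the other hand, $N\setminus C$ is a fibre bundle over $C$ whose fibre,
$\C^3\setminus\{0\}$ or $\C^2\setminus\{0\}$, is simply connected. Hence
$\pi_1(N\setminus C)\cong\pi_1(C)$. As $C$ is a point or a compact Riemann
surface, this group is torsion-free, and cannot contain the non-trivial finite
group $\Gamma$.
\end{proof}

\begin{remark}
The argument never uses that $Y$ is projective. It also allows $f$ to be any
projective resolution which is an isomorphism over the smooth locus and has an
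irreducible divisor as its fibre over each singular point. Without this last
condition, Step 1 still shows that $f$ contracts every surface in $X$
isomorphic to $\PP^2$ or to a $\PP^1$-bundle over a smooth projective curve.
\end{remark}

\end{document}
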